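\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Gapped thermal Hamiltonians at all temperatures and the limits of their locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the thermofield state of every finite-range spin model, in any dimension and at any positive temperature, is the unique ground state of a gapped, frustration-free, non-Hermitian Hamiltonian with bounded terms. The terms have tails $r^{-r+o(r)}$ at distance $r$. The spectrum is real and does not change across thermal phase transitions. A Hermitian version has the same ground state and the same tails. The exponent of the decay is optimal: for the XX chain, no frustration-free construction has tails below $(\beta/3r)^r$. Frustration does not help either. A Hermitian Hamiltonian with the thermofield state of this chain as a ground state is gapless if its couplings on $m$ sites decay as $m^{-(1+\delta)m}$, and in particular if it has finite range.
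\end{abstract}
\maketitle

\paragraph{Introduction.}
Thermal equilibrium and quantum ground states are usually studied by different methods. The thermofield formalism \cite{TU} joins the two subjects by writing a Gibbs state as a pure state of two copies of the system. For ground-state methods to apply, this pure state should be the ground state of a local Hamiltonian.

Feiguin and Klich \cite{FK} obtained such a ``thermal Hamiltonian'' by conjugating an infinite-temperature Hamiltonian with $e^{-\beta H/2}$. It is non-Hermitian, frustration-free and gapped, even at a critical temperature. It has short range when the terms of $H$ commute. Otherwise it relies on the locality of imaginary-time evolution, which holds in one dimension \cite{Araki} and at high temperature, but not in general. Bouch \cite{Bouch} found a nearest-neighbor model on the square lattice in which a single-site operator, evolved for a fixed imaginary time, has a norm that diverges with the volume. Ref.~\cite{FK} left open when a short-range thermal Hamiltonian exists at all temperatures. Swingle and McGreevy \cite{SM} later speculated that strictly local ones exist beyond the classical case.

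Subsequent work has mostly concerned Hermitian constructions. The exact annihilators of Refs.~\cite{Cottrell,YTZ} again involve imaginary-time evolution, while the simple bilayer couplings of Refs.~\cite{Cottrell,Khor} give the state approximately. Chen, Kastoryano and Gily\'en \cite{CKG} used operators filtered in real time to obtain exact Hamiltonians with exponential tails at all temperatures; see also Refs.~\cite{DLL,LJL}. These are gapped, for example, at high temperature \cite{RFA} and in one dimension \cite{BC}. They cannot be gapped at a critical point, because a Hermitian gap forces exponential clustering \cite{HK,NS}. Non-Hermitian transitions without gap closing are known in particular models \cite{Matsumoto}. On the negative side, obstructions have been found to exact thermalization by strictly local dissipators \cite{Local}.

Here we extend the gapped construction of Ref.~\cite{FK} to all finite-range models, and determine how local it can be. The similarity transformation is that of Ref.~\cite{FK}, and the filtering idea is that of Refs.~\cite{CKG,DLL}. The new step is to filter the \emph{infinite-temperature} Hamiltonian, gently enough to keep its gap, and to conjugate afterwards (Theorem~\ref{t1}). We then prove lower bounds with the same exponent for frustration-free Hamiltonians (Theorem~\ref{t2}) and for arbitrary ones (Theorem~\ref{t3}).

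We begin with notation. Place a $q$-level spin on each site of a finite set $\Lambda\subset\mathbb Z^d$, with distances measured in the maximum norm. Let $H=\sum_\Omega h_\Omega$, where each $\Omega$ has diameter at most $1$ and $\sum_{\Omega\ni x}\|h_\Omega\|\le J$ for all $x$. Any finite-range model takes this form after blocking sites.

We identify the doubled Hilbert space with the space of matrices $X$, with the Hilbert--Schmidt norm $\|X\|_2$. An operator $O$ acts on the physical layer by $X\mapsto OX$. Its partner $\tilde O=I\otimes O^T$ acts on the ancilla layer by $X\mapsto XO$. The thermofield state is
\[
\psi_\beta=e^{-\beta H/2}/\|e^{-\beta H/2}\|_2 .
\]
Let $P_x$ project on the maximally entangled state of site $x$ and its ancilla, and put
\[
H_0=\sum_x(1-P_x),\qquad S=e^{-\beta H/2}\otimes I .
\]
Then $H_0$ has integer spectrum and unique ground state $\psi_0$, and $\psi_\beta\propto S\psi_0$. The Hamiltonian of Ref.~\cite{FK} is $SH_0S^{-1}$.

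To measure locality, let $E_{x,r}$ average an operator over conjugation by all unitaries supported, in both layers, at distance at least $r$ from $x$. The \emph{tail} of $A$ about $x$ is
\[
\delta_r(A)=\|A-E_{x,r}A\|,\qquad r\ge1 .
\]

\paragraph{Filtered thermal Hamiltonians.}
Let $U_{x,a}$, $a=1,\dots,q^2$, be the generalized Pauli unitaries at $x$. Since $P_xX=q^{-2}\sum_aU_{x,a}XU_{x,a}^\dagger$,
\begin{equation}\label{H0}
\langle X,H_0X\rangle=\frac1{2q^2}\sum_{x,a}\|[U_{x,a},X]\|_2^2 .
\end{equation}
For a filter $f\ge0$ with $\int f=1$, and with $U(t)=e^{iHt}Ue^{-iHt}$, define
\[
W_{x,a}=\int f(t)\,U_{x,a}(t)\,dt,\qquad W^\beta_{x,a}=e^{-\beta H/2}W_{x,a}e^{\beta H/2},\qquad D^\beta_{x,a}=W^\beta_{x,a}-\tilde W_{x,a}.
\]
Our two Hamiltonians are
\begin{equation}\label{K}
K_\beta=\frac1{2q^2}\sum_{x,a}(D^{-\beta}_{x,a})^\dagger D^\beta_{x,a},\qquad
K^{\rm Herm}_\beta=\frac1{2q^2}\sum_{x,a}(D^{\beta}_{x,a})^\dagger D^\beta_{x,a}.
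\end{equation}
The \emph{term at $x$} is the part of either sum with that value of $x$.

\begin{theorem}\label{t1}
Fix $\beta_*>0$ and $0<\epsilon<1$. There is a filter, depending only on $d,J,\beta_*,\epsilon$, such that the following hold for all $\Lambda$, all $H$ and all $|\beta|\le\beta_*$.

(a) $K_\beta$ is diagonalizable, with real spectrum independent of $\beta$. Its $k$-th eigenvalue lies between $1-\epsilon$ and $1+\epsilon$ times the $k$-th eigenvalue of $H_0$. Thus $0$ is a simple eigenvalue and the gap is at least $1-\epsilon$. Every term has nonnegative spectrum and annihilates $\psi_\beta$.

(b) $K_\beta^{\rm Herm}$ is frustration-free, with unique ground state $\psi_\beta$.

(c) In both Hamiltonians, the term at $x$ has norm at most $M$ and tail
\begin{equation}\label{tail}
\delta_r\le M\Big(\frac{\xi\log 8r}{r}\Big)^r,\qquad M=e^{C(1+J\beta_*/\epsilon)},\quad \xi=C(1+J\beta_*),
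\end{equation}
where $C$ depends only on $d$.
\end{theorem}

\emph{Proof.} We use the Lieb--Robinson bound in its series form \cite{HK,NS}. If $U$ is a unitary at $x$ and $A$ is supported at distance at least $r$ from $x$, then
\[
\|[U(t),A]\|\le2\|A\|\sum_{n\ge r}\frac{(2^{d+1}J|t|)^n}{n!}.
\]
Put $v=2^{d+1}eJ$. Since $\sum_{n\ge r}u^n/n!\le(eu/r)^r$ for $u\le r$, we have
\begin{equation}\label{LR}
\delta_r(U(t))\le2\min\{1,(v|t|/r)^r\},\qquad \|U(t)-U\|\le v|t| .
\end{equation}
The filter has a short time scale $t_0\le1/v$, fixed below, and a long one $t_1=\max(t_0,\beta_*/2)$:
\begin{equation}\label{f}
f(t)=c_f\Big(\frac{\sin(t/t_0)}{t/t_0}\Big)^{2d+2}e^{-\cosh(t/t_1)} .
\end{equation}
Integrating over $|t|\le t_0$ shows that the normalization satisfies $c_f\le C/t_0$. Hence $\int f|t|^k\,dt\le Ct_0^k$ for $k=1$ and $k=d/2+1$.

\emph{The gap.} Write $W_{x,a}-U_{x,a}=R=\sum_{r\ge0}R_r$, where $R_0=E_{x,1}R$ and $R_r=E_{x,r+1}(1-E_{x,r})R$ for $r\ge1$. The operator $R_r$ is supported on the cube of radius $r$ about $x$. By (\ref{LR}), $\|R_r\|\le b_r$ with
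\[
b_0=\int f\,v|t|\,dt,\qquad b_r=2\int f\min\{1,(v|t|/r)^r\}\,dt .
\]
Let $Q$ be the product of the $P_y$ over that cube. The matrix $QX$ acts as the identity on the cube, so it commutes with $R_r$. Therefore
\[
\|[R_r,X]\|_2^2\le4b_r^2\|(1-Q)X\|_2^2\le4b_r^2\sum_{|y-x|\le r}\langle X,(1-P_y)X\rangle .
\]
Sum over $x$ and $a$, and use the triangle inequality in $r$:
\begin{equation}\label{rel}
\Big(\frac1{2q^2}\sum_{x,a}\|[W_{x,a}-U_{x,a},X]\|_2^2\Big)^{1/2}\le\eta\,\langle X,H_0X\rangle^{1/2},\qquad \eta=\sqrt2\sum_{r\ge0}(2r+1)^{d/2}b_r .
\end{equation}
For $u\ge0$,
\[
\sum_{r\ge1}(2r+1)^{d/2}\min\{1,(u/r)^r\}\le C(u+u^{d/2+1}).
\]
This follows from $(u/r)^r\le ur^{-r}$ when $u\le1$, and by splitting the sum at $r=2u$ when $u>1$. Thus $\eta\le Cvt_0$. Choose $t_0=c\,\epsilon/v$, with $c=c(d)$ so small that $\eta\le\epsilon/3$. Since $D^0_{x,a}X=[W_{x,a},X]$, Eqs.~(\ref{H0}) and (\ref{rel}) give
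\begin{equation}\label{sand}
(1-\epsilon)H_0\le K_0\le(1+\epsilon)H_0 .
\end{equation}

The operator $S$ commutes with the ancilla layer. So $SD^0S^{-1}=D^\beta$ and $S(D^0)^\dagger S^{-1}=(D^{-\beta})^\dagger$, and $K_\beta=SK_0S^{-1}$ term by term. The terms of $K_0$ are positive and annihilate $\psi_0$. Part (a) now follows from (\ref{sand}) and the min-max principle. By (\ref{sand}) the common kernel of the $D^0_{x,a}$ is spanned by $\psi_0$. The common kernel of the $D^\beta_{x,a}$ is therefore spanned by $\psi_\beta$, which is (b).

\emph{Locality.} In finite volume $U(t)$ is entire and bounded on horizontal strips. Shifting the contour moves the imaginary time onto the filter:
\begin{equation}\label{shift}
W^\beta=\int f(t)\,U(t+i\beta/2)\,dt=\int f(t-i\beta/2)\,U(t)\,dt .
\end{equation}
We have $|\sin z/z|\le e^{|{\rm Im}\,z|}$, $|\beta|/2\le t_1$ and $\cos1>1/2$. Hence
\[
|f(t-i\beta/2)|\le \frac{C}{t_0}\,e^{(d+1)\beta_*/t_0}\exp\big(-e^{|t|/t_1}/4\big).
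\]
It follows that $\|W^\beta\|\le M_0:=C(t_1/t_0)e^{(d+1)\beta_*/t_0}$.

For the tail, put $\lambda=\log8r$. For $u\ge0$ we have $u\le\lambda e^{u/\lambda-1}$. With $w=e^u$ we also have $w^{r/\lambda}e^{-w/8}\le(8r)^{r/\lambda}=e^r$. Together these give $u^r\exp(-e^u/8)\le\lambda^r$. Increasing the constant in $M_0$ if needed, we obtain
\begin{equation}\label{mom}
2\int|f(t-i\beta/2)|\Big(\frac{v|t|}r\Big)^r dt\le M_0\Big(\frac{vt_1\log8r}{r}\Big)^r .
\end{equation}
By (\ref{LR}) and (\ref{shift}), the right side bounds $\delta_r(W^\beta)$. Taking $\beta=0$ gives the same bounds for $\tilde W$. Finally, $\delta_r(AB)\le2\|A\|\delta_r(B)+2\|B\|\delta_r(A)$, which proves (c). $\square$

\paragraph{Optimal tails for the XX chain.}
To see that (\ref{tail}) cannot be substantially improved, consider the open chain
\[
H=-\sum_{y=1}^{N-1}(\sigma^+_y\sigma^-_{y+1}+\sigma^-_y\sigma^+_{y+1}).
\]
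From now on $\beta\ne0$ is fixed, $\psi=\psi_\beta$, and constants are independent of $N$.

\begin{theorem}\label{t2}
Let $L_N$ be operators on the doubled XX chain with $\|L_N\|\le C$. Suppose that $\delta_r(L_N)\le C(|\beta|/3r)^r$ for all $r$, about some site $x_N$. If $\|L_N\psi\|\to0$, then $\|L_N\|\to0$.
\end{theorem}

Thus, in a frustration-free Hamiltonian with such tails, Hermitian or not, every term tends to a multiple of the identity. The bounds of Theorems~\ref{t1} and \ref{t2} are both $r^{-r+o(r)}$, and they differ by a factor $(O(\log r))^r$.

The proof uses the fact that a solution of the discrete heat equation cannot decay too quickly at two different times. Such uncertainty principles are known for discrete Schr\"odinger evolutions \cite{JLMP,FBV,ART}. The version we need follows from a standard lemma.

\begin{lemma}\label{l1}
If $F\not\equiv0$ is holomorphic for $|z|>1$, the average of $\log|F|$ over $|z|=t$ is at least $-C\log t$ for large $t$.
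\end{lemma}

Indeed, $\log|F|$ is subharmonic, so this average is a finite convex function of $\log t$.

Let $n_y=\sigma^+_y\sigma^-_y$ and $Z_y=1-2n_y$. Introduce Jordan--Wigner fermions with strings to the right and to the left,
\[
c_y=\sigma^-_y\prod_{w>y}Z_w,\qquad c'_y=\sigma^-_y\prod_{w<y}Z_w .
\]
Extend both families to $y\in\mathbb Z$ as odd functions of period $2(N+1)$. Then $[H,c_y]=(\Delta c)_y:=c_{y-1}+c_{y+1}$, and likewise for $c'$. For $b=c$ or $c'$ it follows that
\begin{equation}\label{heat}
b_y\psi=(G\tilde b)_y\,\psi,\qquad G=e^{\beta\Delta/2}.
\end{equation}
For $b=c^\dagger$ or $c'^\dagger$ the same holds with $G=e^{-\beta\Delta/2}$. In either case $G$ is a convolution with a kernel that decays faster than any exponential.

We will also take limits in the following way. Suppose we want to show that one entry of an $N$-dependent array of vectors tends to zero. Pair the whole array with a unit vector parallel to that entry. If each entry is bounded in $N$, every subsequence has a further subsequence along which all these numbers converge. It is enough to show that every such \emph{scalar limit} vanishes.

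\emph{Proof of Theorem~\ref{t2}.} We drop the index $N$. By reflection we may assume $x\le(N+1)/2$.

We first claim that $\|L\Gamma\psi\|\to0$ for every monomial $\Gamma$ in the operators $c_{x+j}$, $\tilde c_{x+j}$ and their adjoints, with fixed offsets $j$. This holds for $\Gamma=1$. Assume it for $\Gamma$, take $b=c$ or $c^\dagger$, and set
\[
p(m)=L\Gamma b_{x+m}\psi,\qquad \tilde p(m)=L\Gamma\tilde b_{x+m}\psi,\qquad m\in\mathbb Z .
\]
These arrays are uniformly bounded, and $p=G\tilde p$ by (\ref{heat}). Fix $m$ larger than all $|j|$ occurring in $\Gamma$. For large $N$, the operator $b_{x+m}$ commutes or anticommutes with $\Gamma$, and it commutes with $E_{x,m}L$. Hence
\[
\|p(m)\|\le\|L\Gamma\psi\|+2\delta_m(L),
\]
and the same holds for $\tilde p(m)$. Any scalar limits $p,\tilde p$ are therefore bounded, satisfy $p=G\tilde p$, and are at most $2C(|\beta|/3m)^m$ for large positive $m$.

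The series $F(z)=\sum_mp(m)z^m$ and $\tilde F(z)=\sum_m\tilde p(m)z^m$ converge for $|z|>1$, and
\[
F(z)=e^{\pm\beta(z+1/z)/2}\tilde F(z).
\]
Since $(u/m)^m\le e^{u/e}$ and $3e>8$, both functions are $O(e^{|\beta z|/8})$ for $|z|\ge2$. Combining the two bounds,
\[
\log|\tilde F(z)|\le|\beta z|/8-\max(0,\pm\beta\,{\rm Re}\,z/2)+O(1).
\]
The average of the right side over $|z|=t$ is $|\beta|t\,(\frac18-\frac1{2\pi})+O(1)$, which decreases linearly. By Lemma~\ref{l1}, $\tilde F=0$, and so $F=0$. This proves the claim for $\Gamma b_{x+m}$ and $\Gamma\tilde b_{x+m}$, and completes the induction.

Now fix $r$, and let $L_r=E_{x,r}L$. Let $O$ be a Pauli string on both layers of the window $|y-x|<r$. There is a product $V$ of $Z$'s and $\tilde Z$'s to the right of the window such that $OV$ is a polynomial in the fermions of the window. The unitary $V$ commutes with $L_r$ and $O$, so
\[
\|L_rO\psi\|=\|L_rOV\psi\|\le\delta_r(L)+o(1).
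\]
The average of $\|L_rO\psi\|^2$ over $O$ is the normalized trace $\tau(L_r^\dagger L_r)$. Moreover, $\tau(L_s^\dagger L_s)\le\tau(L_r^\dagger L_r)$ for $s\le r$. Letting $N\to\infty$ and then $r\to\infty$ shows that $\tau(L_s^\dagger L_s)\to0$ for each $s$. Since $L_s$ acts on a bounded number of spins, $\|L_s\|\to0$. Hence $\limsup\|L\|\le C(|\beta|/3s)^s$ for every $s$. $\square$

\paragraph{Frustrated Hamiltonians.}
A Hamiltonian can have $\psi$ as an eigenvector even if none of its terms does. An example is $H-\tilde H$, which does not couple the layers. We show that sufficiently local examples never couple them in the bulk.

Call a sequence \emph{fast} if, for every $\theta>0$, its $m$-th term is at most $C_\theta(\theta/m)^m$. Finitely supported sequences are fast, and so is $m^{-(1+\delta)m}$ for $\delta>0$. This property survives shifts of $m$, polynomial factors and summation of tails.

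\begin{theorem}\label{t3}
Let $K=\sum_IK_I$, where $K_I$ acts on both layers of an interval $I\subset[1,N]$. Suppose that $\|K_I\|$ is bounded by a fast sequence in $|I|$, independent of $N$, and that $K\psi=E\psi$.

(a) The layers decouple in the bulk. For single-site operators $A$ at $y$ and $B$ at $y'$, of norm at most $1$, we have $\|[[K,A],\tilde B]\|\to0$. For fixed $y-y'$, the convergence is uniform over $y$ at distance at least $\sqrt N$ from both ends.

(b) If $K$ is Hermitian and $\psi$ is a ground state, the difference between the two lowest eigenvalues, counted with multiplicity, tends to zero.
\end{theorem}

Translation invariance is not assumed. We need an uncertainty principle in two variables.

\begin{lemma}\label{l2}
Let $G=e^{a\Delta}$ act on $y$ and $G'=e^{a'\Delta}$ on $y'$, with $a,a'$ real and nonzero. Let $\phi^{ss'}(y,y')$, $s,s'\in\{0,1\}$, be four arrays on $\mathbb Z^2$. Suppose they are bounded by $C(1+|y-y'|)$, and by a fast sequence in $y-y'$ when $y>y'$. If
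\begin{equation}\label{four}
\phi^{00}-G\phi^{10}-G'\phi^{01}+GG'\phi^{11}=0,
\end{equation}
then $\phi^{01}(y+2,y'+2)=\phi^{01}(y,y')$.
\end{lemma}

\emph{Proof.} Define $F^{ss'}(z)\in\ell^\infty(\mathbb Z)$ by $F^{ss'}(z)_n=\sum_mz^m\phi^{ss'}(n+m,n)$. These functions are holomorphic for $|z|>1$. For $|z|\ge2$ they are $O(e^{\theta|z|})$ for every $\theta>0$.

Let $T$ be the shift $(TF)_n=F_{n+1}$. For a smooth function $g$ on the unit circle, its Fourier series defines $g(T)$, with $\|g(T)\|\le C\|g\|_{C^2}$. On the functions $F^{ss'}$, the operator $G$ acts as $e^\mu$ and $G'$ acts as $e^{\nu(T)}$, where
\[
\mu=a(z+1/z),\qquad \nu(\zeta)=a'\big(z\zeta+1/(z\zeta)\big).
\]
Fix $\zeta_0\neq\pm1$ on the circle. Because $\zeta_0$ is not real, there are an arc about $\zeta_0$, an open sector of $z$, and $\kappa>0$ such that ${\rm Re}\,\mu\le-\kappa|z|$ and ${\rm Re}\,\nu\ge\kappa|z|$ there for large $|z|$. For smooth $\chi$ supported in the arc, (\ref{four}) gives
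\[
\chi(T)F^{01}=(\chi e^{-\nu})(T)F^{00}-(\chi e^{\mu-\nu})(T)F^{10}+(\chi e^{\mu})(T)F^{11}.
\]
In the sector, the three multipliers have norm $O(|z|^2e^{-\kappa|z|})$. So the left side is $O(e^{-\kappa|z|/2})$ in the sector, and $O(e^{\theta|z|})$ in all directions for every $\theta$. By Lemma~\ref{l1}, each of its components vanishes.

The Fourier transform of the bounded sequence $n\mapsto\phi^{01}(n+m,n)$ is thus a distribution supported on $\{1,-1\}$. Such a sequence is a polynomial plus $(-1)^n$ times a polynomial. Boundedness makes both polynomials constant. $\square$

\emph{Proof of Theorem~\ref{t3}.} Take $b\in\{c,c^\dagger\}$ and $b'\in\{c',c'^\dagger\}$, with convolutions $G$ and $G'$ as in (\ref{heat}). Write $b^0=b$ and $b^1=\tilde b$, and similarly for $b'$. Define
\[
\Phi^{ss'}(y,y')=[[K,b^s_y],b'^{s'}_{y'}]\,\psi .
\]
The three operators $K-E$, $b_y-(G\tilde b)_y$ and $b'_{y'}-(G'\tilde b')_{y'}$ annihilate $\psi$. So does their double commutator, and hence $\Phi$ satisfies (\ref{four}).

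\emph{Step 1: periodicity.} Let $1\le y,y'\le N$. The operator $b^s_y$ is supported on $[y,N]$ and $b'^{s'}_{y'}$ on $[1,y']$. They commute if $s\ne s'$ or $y>y'$. They also commute if $s=s'$ and $y<y'$, since they then anticommute at exactly two sites. For $s=s'$ and $y=y'$, their commutator $\Pi^s$ is zero or $\pm$ the product of all $Z$'s in that layer, independently of $y$. By the Jacobi identity,
\begin{equation}\label{dc}
[[K,b^s_y],b'^{s'}_{y'}]=\sum_{\max I\ge y,\ \min I\le y'}[[K_I,b^s_y],b'^{s'}_{y'}]+\delta_{ss'}\delta_{yy'}\sum_{\min I>y}[K_I,\Pi^s].
\end{equation}
The first sum has norm at most $C(1+|y-y'|)$. For $y>y'$ it contains only intervals $I\supset[y',y]$, so its norm is fast in $y-y'$. The second sum may be extensive, but it changes by $O(1)$ when $y$ increases by one. Therefore
\[
\Psi^{ss'}(y,y')=\Phi^{ss'}(y+2,y'+2)-\Phi^{ss'}(y,y')
\]
obeys the bounds of Lemma~\ref{l2} for $1\le y,y'\le N-2$. On all of $\mathbb Z^2$ it is $O(N)$ and satisfies (\ref{four}).

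Let $x=x_N$ be any sites at distance at least $\sqrt N$ from the ends. From now on, $y$ and $y'$ have fixed offsets from $x$. Equation (\ref{four}) passes to scalar limits centered at $x$, because the decay of $G$ and $G'$ over the distance $\sqrt N$ overcomes the factor $N$. By Lemma~\ref{l2}, any scalar limit of $\Psi^{01}$ is invariant under the shift by $(2,2)$. Its sums over successive shifts telescope, and they stay bounded because (\ref{dc}) has no second sum for $s\ne s'$. The limit is therefore zero, and $\|\Psi^{01}(y,y')\|\to0$.

\emph{Step 2: from vectors to operators.} Put $Y(y,y')=[[K,b_y],\tilde b'_{y'}]$ and $V=\prod_{w>x}Z_w\prod_{w\le x}\tilde Z_w$. The unitary $V$ cancels the strings. More precisely, $V[[K_I,b_y],\tilde b'_{y'}]$ is supported on the smallest interval containing $I$, $x$, $y$ and $y'$. By (\ref{dc}), the operator
\[
L=V\big(Y(y+2,y'+2)-Y(y,y')\big)
\]
is bounded and has fast tails about $x$. Step 1 gives $\|L\psi\|\to0$, so $\|L\|\to0$ by Theorem~\ref{t2}. Consequently $\|Y-Y'\|\to0$ for each fixed $n$, where $Y=Y(y,y')$ and $Y'=Y(y+2n,y'+2n)$.

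Take $n>|y-y'|$ and $w=y+n$, and let $\sigma=\sigma^+_w+\sigma^-_w$ act on the physical layer. The terms of $Y$ with $w\notin I$ anticommute with $\sigma$, since the string of $b_y$ covers $w$. The terms of $Y'$ with $w\notin I$ commute with $\sigma$. All remaining terms have $I\supset[y',w]$ or $I\supset[w,y+2n]$. Thus $\|Y+\sigma Y\sigma\|$ and $\|Y'-\sigma Y'\sigma\|$ are at most some $\epsilon_n$, with $\epsilon_n\to0$ uniformly in $N$. This gives $\|Y\|\le\epsilon_n+\|Y-Y'\|$. Letting $N\to\infty$ and then $n\to\infty$, we find $\|Y(y,y')\|\to0$.

\emph{Step 3: decoupling.} Operators on different layers commute, so $[[K,A],\tilde B]$ obeys the Leibniz rule in each of $A$ and $\tilde B$. It therefore tends to zero when $A$ is a fixed polynomial in $c,c^\dagger$ near $x$ and $B$ is one in $c',c'^\dagger$. This covers $A=n_y$ and $B=n_{y'}$.

For $A=\sigma^\pm_y$, write $A$ as such a polynomial, supported on $[y,N]$, times $\prod_{w>x+\ell}Z_w$. For $B=\sigma^\pm_{y'}$, split off $\prod_{w<x-\ell}Z_w$ in the same way. A double commutator involving one of these distant strings receives contributions only from intervals of length at least $\ell-O(1)$ that contain $y$ or $y'$. Their total norm tends to zero as $\ell\to\infty$, uniformly in $N$. Since the sequence $x_N$ was arbitrary, (a) follows.

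\emph{Step 4: the gap.} The particle number $\mathcal N=\sum_yn_y$ commutes with $H$, so $\mathcal N\psi=\tilde{\mathcal N}\psi$. The vector $\omega=(\mathcal N-\langle\mathcal N\rangle)\psi$ is orthogonal to $\psi$. In terms of the single-particle energies $\varepsilon_k\in[-2,2]$,
\[
\|\omega\|^2=\sum_k\frac1{4\cosh^2(\beta\varepsilon_k/2)}\ge\frac N{4\cosh^2\beta}.
\]
For Hermitian $K$, expanding the commutators gives
\[
2\langle\omega,(K-E)\omega\rangle=-\sum_{y,y'}\langle\psi,[[K,n_y],\tilde n_{y'}]\psi\rangle .
\]
Each summand is bounded by a summable function of $y-y'$, and by (a) it tends to zero in the bulk. The sum is therefore $o(N)$. The variational principle proves (b). $\square$

\paragraph{Properties of the filtered Hamiltonians.}
The exponent in Theorem~\ref{t3} is also attained by our construction. For a chain, let $O$ be supported on an interval $I$. Duhamel's formula writes $O(t)$ as its evolution inside $I$, plus a time integral of evolved commutators with the two bonds leaving $I$. Each commutator lengthens $I$ by one site. Iterating expands $U(t)$ over intervals containing $x$, and those with $m+1$ sites have total norm at most $(4J|t|)^m/m!\le(v|t|/m)^m$.

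Now apply (\ref{mom}) to the two factors in (\ref{K}), and use $m_1^{m_1}m_2^{m_2}\ge(m/2)^m$ for $m=m_1+m_2$. Both Hamiltonians take the form $\sum_IK_I$ with
\[
\|K_I\|\le|I|^{-|I|+o(|I|)} .
\]

At high temperature, $K^{\rm Herm}_\beta$ is gapped as well. Indeed, the gap of $H_0$ stays above $1/2$ under Hermitian perturbations whose terms on cubes of radius $r$ are bounded by $\gamma e^{-r}$, for $\gamma$ small and independent of the volume \cite{BHM}. Take $\beta_*=2t_0$, so that the constants in (\ref{tail}) do not depend on $\epsilon$. By (\ref{LR}) and (\ref{shift}), $\|W^\beta-U\|$ becomes arbitrarily small on choosing first $\epsilon$ and then $\beta$ small. Together with (\ref{tail}), this makes $K^{\rm Herm}_\beta-H_0$ a perturbation of the required kind. So the hot XX chain has a gapped Hermitian thermal Hamiltonian with couplings $m^{-m+o(m)}$, and none with couplings $m^{-(1+\delta)m}$.

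Two features of Ref.~\cite{FK} carry over unchanged. The terms have norm at most exponential in $\beta_*$, as in the classical case. Also $K_\beta^\dagger=K_{-\beta}$, so the left ground state is the thermofield state of $-H$. What we give up is commutativity of the terms, and the eigenvalues are integers only up to a factor $1\pm\epsilon$.

\paragraph{Discussion.}
We have shown that a thermal Hamiltonian with a temperature-independent gap exists for every finite-range spin model, including those whose imaginary-time dynamics diverges. Every thermal phase transition of such a model, for example that of the two-dimensional transverse-field Ising model, therefore appears as a ground-state transition of a quasi-local Hamiltonian whose spectrum does not move. This gap does not by itself give an efficient way to prepare the state, since $S$ generally has an exponentially large condition number.

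The question of range raised in Ref.~\cite{FK} now has a worst-case answer with a sharp exponent. Tails $r^{-r+o(r)}$ are always possible, and they are necessary already for the XX chain. For the canonical purification, Theorem~\ref{t3} also excludes a strictly local gapped Hermitian construction for this chain at any $\beta\neq0$.

Our lower bounds use the free-fermion structure. We have not proved them for the Heisenberg chain, nor classified the models that admit a finite-range thermal Hamiltonian. It also remains open whether the factor $(\log r)^r$ in (\ref{tail}) is needed for interacting models, and whether the terms can always be chosen to commute.

\end{document}
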